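\documentclass{elsart}
\usepackage{amssymb,amsfonts}

\newcommand{\diag}{\mathop{\rm Diag}\nolimits}
\newcommand{\artanh}{\mathop{\rm artanh}\nolimits}
\newcommand{\id}{\mathbb{I}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{The Hoffman--Wielandt inequality for unitary matrices in all Schatten norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A$ and $B$ be unitary $n\times n$ matrices with eigenvalues $a_j$ and $b_j$.
We prove that, for $1\le p\le\infty$, the eigenvalues can be numbered so that
\[
\Big(\sum_{j=1}^n|a_j-b_j|^p\Big)^{1/p}\le \Big(\max_{1\le k\le n}k^{1/p}\sin\frac{\pi}{2k}\Big)\,\|A-B\|_p .
\]
The constant is optimal for every $p$ and $n$, and it equals $1$ for all $p\ge2$.
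We also prove that Weyl's perturbation bound fails for a Hermitian and a normal matrix,
although it holds for such pairs up to a factor $2/\sqrt3$.
\end{abstract}
\end{frontmatter}

Throughout, $\|X\|_p$ stands for the Schatten $p$-norm of a matrix $X$, the $\ell_p$ norm of its
vector of singular values. For normal $n\times n$ matrices $A$ and $B$ with eigenvalues $a_j$ and $b_j$,
the \emph{optimal matching distance} is
\[
d_p(A,B)=\min_\sigma\Big(\sum_{j=1}^n|a_j-b_{\sigma(j)}|^p\Big)^{1/p},
\]
where $\sigma$ runs over all permutations, with the usual interpretation when $p=\infty$. We put
\[
c_{p,n}=\max_{1\le k\le n}k^{1/p}\sin\frac{\pi}{2k}.
\]
The term $k=1$ shows that $c_{p,n}\ge1$. For $p\ge2$ we have $c_{p,n}=1$, because $\sqrt k\sin(\pi/2k)$
equals $1$ for $k=1,2$ and is less than $\pi/(2\sqrt k)<1$ for $k\ge3$.

Our subject is the inequality
\be
d_p(A,B)\le\|A-B\|_p.\label{eq:HW}
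\ee
For Hermitian matrices it is valid for all $p\ge1$, by theorems of Weyl ($p=\infty$) and of Lidskii and
Mirsky (\cite{bhatia}, Chapters III and IV). The Hoffman--Wielandt Theorem \cite{hw} asserts it for all
normal matrices when $p=2$.

We will need one standard fact about the motion of eigenvalues. Let $V$ be unitary and let $P$ be an
orthogonal projector of rank one. The matrices $Ve^{2isP}$ form an analytic family that is normal for
real $s$. Hence their eigenvalues $e^{2i\theta_j(s)}$ and orthonormal eigenvectors $v_j(s)$ can be chosen
analytic in $s$ (\cite{kato}, Theorem II.1.10 and Section II.6.2). First order perturbation theory gives
$\theta_j'=v_j^*Pv_j$, so that
\be
\theta_j'(s)\ge0,\qquad\sum_{j=1}^n\theta_j'(s)=1.\label{eq:motion}
\ee

For a fixed $p$ with $1<p<\infty$, we write $q=p-1$ and
\[
f(t)=|\sin t|^p,\qquad h(t)=f'(t)/p=\sin^qt\,\cos t\quad(0\le t\le\pi/2).
\]
Since $h'/h=q\cot t-\tan t$, the function $h$ is strictly increasing on $[0,t_*]$ and strictly decreasing
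on $[t_*,\pi/2]$, where $\tan^2t_*=q$. It vanishes at $0$ and at $\pi/2$. We call $(x,y)$ a
\emph{level pair} if $0<x<y<\pi/2$ and $h(x)=h(y)$. In that case $h'(x)>0>h'(y)$. For $k\ge2$, we call
$(x,y)$ \emph{$k$-stable} if either $(x,y)=(0,\pi/2)$, or $(x,y)$ is a level pair with
\be
h'(x)+(k-1)h'(y)\ge0.\label{eq:stable}
\ee
An $n$-stable pair is $k$-stable for $2\le k\le n$.

\bigskip

The first lemma describes the closest pairs of unitary matrices with prescribed spectra. A pair is called
\emph{irreducible} if its members have no non-trivial common invariant subspace.

\begin{lemma}\label{lem:structure}
Let $1<p<\infty$ and $n\ge2$. Let $A,B$ be an irreducible pair of unitary $n\times n$ matrices such that
$\|A-B\|_p\le\|A-UBU^*\|_p$ for all unitary $U$. Then, possibly after replacing both $A$ and $B$ by their
complex conjugates,
\be
A^*B=e^{2ix}(\id-P)+e^{2iy}P,\label{eq:structure}
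\ee
where $P$ is an orthogonal projector of rank one and $(x,y)$ is $n$-stable.
\end{lemma}
\textit{Proof.}
Let $W=A^*B$, and let ${\cal M}$ be the manifold of unitary matrices with determinant $\det W$.
Consider the map
\[
(U,V)\mapsto(UAU^*)^*(VBV^*)
\]
from pairs of unitary matrices to ${\cal M}$. Its differential at $(\id,\id)$, followed by left
multiplication by $W^{-1}$, sends a pair $(X,Y)$ of skew-Hermitian matrices to
\[
B^*(AXA^*-X)B+(B^*YB-Y).
\]
Suppose that a skew-Hermitian matrix $Z$ is orthogonal to all of these in the trace inner product.
Varying $Y$ shows that $Z$ commutes with $B$, and then varying $X$ shows that it commutes with $A$.
By irreducibility, $Z$ is a scalar. The range of the differential therefore consists of all traceless
skew-Hermitian matrices, and the image of the map contains a neighbourhood of $W$ in ${\cal M}$.

Let $e^{2ix_1},\ldots,e^{2ix_n}$ be the eigenvalues of $W$. We have
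\be
\|A-B\|_p^p=\|\id-W\|_p^p=2^p\sum_{j=1}^nf(x_j).\label{eq:norm}
\ee
By the preceding paragraph and the minimality hypothesis, $(x_1,\ldots,x_n)$ is a local minimiser of
$\sum_jf(x_j)$ among real vectors with the same sum. Since $f$ is continuously differentiable, all
$f'(x_j)$ have the same value. Complex conjugation changes the sign of this value, so we may take it to
be non-negative. As $f$ has period $\pi$, we can then choose all $x_j$ in $[0,\pi/2]$.

The $x_j$ are not all equal, for otherwise $A$ and $B$ would commute. Thus they take exactly two values
$x<y$, and $(x,y)$ is either $(0,\pi/2)$ or a level pair. The function $f$ is strictly concave near $y$,
so at a local minimiser the value $y$ can occur only once. This proves (\ref{eq:structure}).

Finally, for a level pair, replace each $x$ by $x+s$ and $y$ by $y-(n-1)s$. The second derivative of
$\sum_jf(x_j)$ at $s=0$ must be non-negative, which is (\ref{eq:stable}) with $k=n$.
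\qed

\bigskip

The next two lemmas are about scalars.

\begin{lemma}\label{lem:level}
Let $1<p<\infty$.

(a) If $p\ge2$, and $(x,y)$ is a level pair or equals $(0,\pi/2)$, then $h(u)\le h(v)$ whenever
$x\le u\le v$ and $u+v\le x+y$.

(b) If $p<2$, every level pair satisfies $x+y<\pi/2$ and $h'(x)+h'(y)>0$.

(c) If $p<2$, every $k$-stable level pair satisfies $(k-1)x+y<\pi/2$.
\end{lemma}
\textit{Proof.}
Let $m=(x+y)/2$ and $s_0=(y-x)/2$. For $0<s<\min(m,\pi/2-m)$, the addition formulas give
\be
\log\frac{h(m+s)}{h(m-s)}=2\artanh(\tan s\cot m)\;(q-Q(s)),\label{eq:Q}
\ee
where
\[
Q(s)=\frac{\artanh(\tan s\tan m)}{\artanh(\tan s\cot m)}.
\]
The power series of $\artanh$ has non-negative coefficients and is not a monomial, so
$u\artanh'(u)/\artanh(u)$ is strictly increasing on $(0,1)$. Consequently, both $Q(s)-1$ and $Q'(s)$ have
the sign of $m-\pi/4$. For a level pair we have $Q(s_0)=q$, so this is also the sign of $q-1$.

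In case (a), it follows that $Q(s)\le q$ for $0<s<s_0$. This includes the pair $(0,\pi/2)$, for which
$Q\equiv1$. By (\ref{eq:Q}), $h(u)\le h(x+y-u)$ for $x\le u\le m$. Since $h$ is unimodal and $v$ lies
between $u$ and $x+y-u$, we get $h(u)\le h(v)$.

In case (b), we find $m<\pi/4$ and $Q'(s_0)<0$. The derivative of (\ref{eq:Q}) at $s_0$ is therefore
positive, and it equals $(h'(x)+h'(y))/h(x)$.

\medskip

To prove (c), put $z=\pi/2-y$, so that $x<z$ by (b). Define the positive numbers
\beas
\alpha&=&\frac{xh'(x)}{h(x)}=qx\cot x-x\tan x,\\
\beta&=&-\frac{zh'(y)}{h(y)}=z\cot z-qz\tan z.
\eeas
It is enough to show that $\alpha<\beta$ for every level pair. Indeed, (\ref{eq:stable}) then gives
$k-1\le h'(x)/|h'(y)|<z/x$, as required.

We parametrise the level pairs by $r=\log h(t_*)-\log h(x)\in(0,\infty)$. Then $dx/dr=-x/\alpha$ and
$dz/dr=-z/\beta$. Hence
\beas
\frac12\frac{d\alpha^2}{dr}&=&x^2\Big(\frac{q}{\sin^2x}+\frac{1}{\cos^2x}\Big)-\alpha=\Gamma(x,\alpha),\\
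\frac12\frac{d\beta^2}{dr}&=&z^2\Big(\frac{1}{\sin^2z}+\frac{q}{\cos^2z}\Big)-\beta=\Gamma(z,\beta),
\eeas
where
\[
\Gamma(t,\gamma)=\frac{2t}{\sin2t}\sqrt{\gamma^2+4qt^2}-\gamma.
\]
This function is strictly increasing in $t\in(0,\pi/2)$. As $r\to0$, both $\alpha$ and $\beta$ tend to
$0$, while $x\to t_*<\pi/4$ and $z\to\pi/2-t_*>\pi/4$. Thus $\beta^2-\alpha^2$ is positive for small $r$.
At a first zero, its derivative would be $2\Gamma(z,\alpha)-2\Gamma(x,\alpha)>0$, which is impossible.
So $\alpha<\beta$ for all $r$.
\qed

\begin{lemma}\label{lem:scalar}
Let $1<p<\infty$ and $n\ge2$, and let $(x,y)$ be $n$-stable. If $t_1,\ldots,t_n\ge x$ and
$\sum_jt_j=(n-1)x+y$, then
\be
\sum_{j=1}^nf(t_j)\le c_{p,n}^p\;((n-1)f(x)+f(y)).\label{eq:scalar}
\ee
\end{lemma}
\textit{Proof.}
The hypotheses imply that $t_j\in[x,y]$, and that $t_j+t_l\le x+y$ for $j\ne l$.

Let $p\ge2$. If $x<t_j\le t_l$ with $j\neq l$, lower $t_j$ and raise $t_l$ at the same rate until $t_j=x$.
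By Lemma \ref{lem:level}(a), this does not decrease $\sum_jf(t_j)$. After at most $n-1$ such steps we
arrive at a permutation of $(x,\ldots,x,y)$, which proves (\ref{eq:scalar}).

\medskip

Now let $p<2$. We claim that if $x_1,\ldots,x_k\ge0$ have sum at most $\pi/2$ and mean $\bar x>0$, then
\be
kf(\bar x)\le c_{p,k}^p\sum_{j=1}^kf(x_j).\label{eq:jensen}
\ee

Consider first the case where the sum equals $\pi/2$, and choose $(x_1,\ldots,x_k)$ to minimise
$\sum_jf(x_j)$ on this simplex. Suppose that it is not a vertex. Its positive coordinates then share a
common value of $h$, and this value is positive. Since $h(0)=0$, no coordinate can vanish. If the
coordinates were not all equal, they would take the two values of a level pair. As in the proof of Lemma
\ref{lem:structure}, the larger value would occur once and the pair would be $k$-stable. This contradicts
Lemma \ref{lem:level}(c). The minimum is therefore attained at a vertex or at the centre, and equals
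$\min(1,kf(\pi/2k))$. Since $c_{p,k}^p\ge\max(1,kf(\pi/2k))$, this gives (\ref{eq:jensen}).

For a smaller sum, it suffices to show that
\[
R(\kappa)=\frac{kf(\kappa\bar x)}{\sum_jf(\kappa x_j)}
\]
is non-decreasing for $1\le\kappa\le\pi/(2k\bar x)$. Let $g(t)=t\cot t$, which is concave and decreasing on
$[0,\pi/2]$, and let $w_j=f(\kappa x_j)/\sum_lf(\kappa x_l)$. The weights $w_j$ are ordered in the same
way as the $x_j$, so $\sum_jw_jx_j\ge\bar x$. Hence
\beas
\frac{\kappa R'(\kappa)}{pR(\kappa)}&=&g(\kappa\bar x)-\sum_jw_j\,g(\kappa x_j)\\
&\ge&g(\kappa\bar x)-g\Big(\kappa\sum_jw_jx_j\Big)\ge0,
\eeas
and the claim is proved.

To finish, choose the $t_j$ to maximise the left-hand side of (\ref{eq:scalar}). Let $k$ be the number of
$t_j$ that exceed $x$. If $k=1$, there is nothing to prove. If $k\ge2$, these $t_j$ lie in the open
interval $(x,y)$ and share a common value of $h$. Two distinct ones would form a level pair, and by Lemma
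\ref{lem:level}(b) we could increase the sum by moving them apart. So all $k$ of them equal
$((k-1)x+y)/k$.

The pair $(x,y)$ is $k$-stable, and hence $(k-1)x+y\le\pi/2$, either trivially or by Lemma
\ref{lem:level}(c). We apply (\ref{eq:jensen}) to $(x,\ldots,x,y)$ and add $(n-k)f(x)$ to both sides.
Because $1\le c_{p,k}\le c_{p,n}$, this yields (\ref{eq:scalar}).
\qed

\bigskip

With these lemmas at hand, we come to our main result.

\begin{theorem}\label{th:unitary}
Let $A$ and $B$ be unitary $n\times n$ matrices. Then, for $1\le p\le\infty$,
\be
d_p(A,B)\le c_{p,n}\,\|A-B\|_p,\label{eq:main}
\ee
and the constant is optimal for every $p$ and $n$. In particular, (\ref{eq:HW}) holds for unitary matrices
whenever $2\le p\le\infty$.
\end{theorem}
\textit{Proof.}
By continuity, we may assume that $1<p<\infty$. The left-hand side of (\ref{eq:main}) depends only on the
spectra, so we may also assume that $B$ is closest to $A$ within its unitary orbit. The pair $A,B$ is an
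orthogonal direct sum of irreducible pairs, and each of these is again a closest pair. Under direct sums,
$\|A-B\|_p^p$ is additive and $d_p(A,B)^p$ is subadditive. Moreover, $c_{p,n}$ is non-decreasing in $n$.
It therefore suffices to treat an irreducible closest pair, and the case $n=1$ is trivial.

For $n\ge2$, Lemma \ref{lem:structure} allows us to write $B=e^{2ix}Ae^{2i(y-x)P}$. We follow the
eigenvalues of $e^{2ix}Ae^{2isP}$ from $s=0$ to $s=y-x$. By (\ref{eq:motion}), the eigenvalues of $B$ can be
numbered so that
\[
b_j=e^{2it_j}a_j,\qquad t_j\ge x,\qquad\sum_{j=1}^nt_j=(n-1)x+y.
\]
Lemma \ref{lem:scalar} and (\ref{eq:norm}) now give
\beas
d_p(A,B)^p&\le&2^p\sum_{j=1}^nf(t_j)\\
&\le&2^pc_{p,n}^p\,((n-1)f(x)+f(y))=c_{p,n}^p\,\|A-B\|_p^p.
\eeas

For optimality, let $1\le k\le n$. Let $S$ be the $k\times k$ cyclic shift, and let $S'$ be obtained from
$S$ by changing the sign of one non-zero entry. Take $A=S\oplus\id_{n-k}$ and $B=S'\oplus\id_{n-k}$, so that
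$\|A-B\|_p=2$. All eigenvalues of $A$ are $k$-th roots of $1$, whereas $k$ eigenvalues of $B$ are $k$-th
roots of $-1$. Thus $d_p(A,B)\ge2k^{1/p}\sin(\pi/2k)$.
\qed

\bigskip

Inequality (\ref{eq:HW}) thus holds for $p\ge2$ when both spectra lie on the same line or on the same
circle. For large $p$, it is not enough that one of them does.

\begin{theorem}\label{th:mixed}
There exist a real symmetric $3\times3$ matrix $A$ and a complex diagonal matrix $B$ such that
\be
d_\infty(A,B)>\|A-B\|_\infty.\label{eq:fail}
\ee
On the other hand, for every Hermitian $A$ and normal $B$ of the same size,
\be
d_\infty(A,B)\le\frac{2}{\sqrt3}\,\|A-B\|_\infty.\label{eq:mixed}
\ee
\end{theorem}
\textit{Proof.}
Write $B=H+iK$, where $H$ and $K$ are commuting Hermitian matrices, and let $D=A-H$. Then
\be
(A-B)^*(A-B)=D^2+K^2+i(KD-DK).\label{eq:square}
\ee

For the example, take $H=\diag(0,5,0)$, $N=\diag(100,27,700)$ and
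\[
A=\left(\begin{array}{rrr}-3&4&8\\4&8&0\\8&0&0\end{array}\right).
\]
Then
\[
N-D^2=\left(\begin{array}{rrr}11&0&24\\0&2&-32\\24&-32&636\end{array}\right),
\]
which is positive definite because $636>24^2/11+32^2/2$. Let $K=(L^2\id-N)^{1/2}$, with $L$ large. Since
$K=L\id+O(1/L)$, the right-hand side of (\ref{eq:square}) equals $L^2\id-(N-D^2)+O(1/L)$. Hence
$\|A-B\|_\infty<L$ for all sufficiently large $L$.

The characteristic polynomial of $A$ is $t^3-5t^2-104t+512$. It is positive at $t=-10$ and negative at
$t=10.2$, so $A$ has one eigenvalue below $-10$ and another above $10.2$. If $a$ is either of these, its
squared distances to the first two diagonal entries of $B$ are
\[
L^2+a^2-100\quad\mbox{and}\quad L^2+(a-5)^2-27.
\]
Both exceed $L^2$. Every matching pairs one of these two eigenvalues with one of these two entries, so
$d_\infty(A,B)>L$. This proves (\ref{eq:fail}).

\medskip

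For (\ref{eq:mixed}), we assume $\|A-B\|_\infty\le\sqrt3$ and show that $d_\infty(A,B)\le2$. Averaging
(\ref{eq:square}) with the corresponding formula for $(A-B)(A-B)^*$ gives $D^2+K^2\le3\,\id$. Let
$\mu_j+i\nu_j$ be the eigenvalues of $B$, with orthonormal eigenvectors $v_j$, and put
$r_j=(4-\nu_j^2)^{1/2}\in[1,2]$. The real numbers within distance $2$ of the $j$-th eigenvalue form the
interval $I_j=[\mu_j-r_j,\mu_j+r_j]$.

A union of intervals $I_j$ splits into disjoint closed intervals. By Hall's Marriage Theorem, it is
therefore enough to prove that a closed interval $I$ containing $I_j$ for all $j$ in a non-empty set $J$
contains at least $|J|$ eigenvalues of $A$. After a common real translation of $A$ and $B$, we may take
$I=[-m,m]$. By the minimax principle for $A^2$, it suffices to show that $\|A\xi\|\le m$ for every unit
vector $\xi=\sum_{j\in J}\xi_jv_j$.

Let $\rho=\min(m,2)$, so that $1\le r_j\le\rho\le2$ for $j\in J$. Put
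\[
\bar r=\sum_{j\in J}|\xi_j|^2r_j,\qquad s=\Big(\sum_{j\in J}|\xi_j|^2r_j^2-1\Big)^{1/2}.
\]
From $D^2\le3\,\id-K^2$ we get $\|D\xi\|\le s$. Since $r_j^2-1\le(\rho+1)(r_j-1)$, we also have
\[
s\le\sqrt{(\rho+1)(\bar r-1)}\le\frac{\rho+1}{4}+\bar r-1.
\]
It follows that $s\le\bar r\le m$ and $2m(\bar r-s)\ge\rho(3-\rho)/2\ge1$. Using $|\mu_j|\le m-r_j$, we
obtain
\[
\|H\xi\|^2\le m^2-2m\bar r+s^2+1\le(m-s)^2.
\]
Therefore $\|A\xi\|\le\|H\xi\|+\|D\xi\|\le m$.
\qed

\bigskip

Being strict, (\ref{eq:fail}) persists for large finite $p$. For small $\varepsilon>0$ it also persists for
the unitary matrix $e^{i\varepsilon A}$ and the normal matrix $\id+i\varepsilon B$, because both sides are
then multiplied by $\varepsilon$, up to $O(\varepsilon^2)$. So Theorem \ref{th:unitary} does not extend to
a unitary and a normal matrix.

Applying Theorem \ref{th:unitary} to Cayley transforms gives a perturbation bound in the chordal metric.
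For Hermitian $n\times n$ matrices $X$ and $Y$, the eigenvalues $x_j$ and $y_j$ can be numbered so that
\[
\Big(\sum_{j=1}^n\frac{|x_j-y_j|^p}{(1+x_j^2)^{p/2}(1+y_j^2)^{p/2}}\Big)^{1/p}
\le c_{p,n}\,\|(X+i\id)^{-1}-(Y+i\id)^{-1}\|_p .
\]

Our starting point was Audenaert's lower bound for norms built from sums of commuting pairs
\cite{audenaert}. That bound answered a question of Bourin, whose companion question has recently been
settled by Tian and Xu \cite{tianxu}. A normal matrix is a commuting pair of Hermitian matrices, and
(\ref{eq:HW}) is the classical lower bound of this type; our proofs do not use those two results.

Mirsky \cite{mirsky} raised the question whether (\ref{eq:HW}) holds for normal matrices, in all unitarily
invariant norms. For unitary matrices, Bhatia and Davis \cite{bd} proved it for $p=\infty$. Bhatia, Davis
and McIntosh \cite{bdm} proved it in every unitarily invariant norm with an extra factor $\pi/2$, which
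cannot be lowered for the trace norm uniformly in $n$. The cyclic shifts used above are the familiar
examples for that case. Theorem \ref{th:unitary} fills the gap between the Hoffman--Wielandt and
Bhatia--Davis theorems, which to our knowledge had remained open, and gives the exact constants for
$1<p<2$. The idea of extracting structure from an extremal point of a unitary orbit is an old one; see
Fiedler \cite{fiedler}.

For general normal matrices, Holbrook \cite{holbrook} disproved (\ref{eq:HW}) for $p=\infty$. For a
Hermitian and a normal matrix, the best factor we know of in the literature is $\sqrt2$, with the factor $1$
established by Sunder \cite{sunder} when the normal matrix is skew-Hermitian; see \cite{bhatia2} for a
survey. Theorem \ref{th:mixed} shows that the optimal factor for such pairs lies in $(1,2/\sqrt3\,]$. We
have determined neither its exact value nor the optimal constant for two arbitrary normal matrices.

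\end{document}
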